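# Counting normals: a short proof that tangent flows with bounded total curvature have smooth support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Wang proved that if an embedded mean curvature flow in $\mathbb R^{n+1}$ has $\int|A|^n$ uniformly bounded, then every tangent flow at the first singular time has smooth embedded support. The main part of their proof is an area estimate, obtained by constructing an auxiliary local mean curvature flow. We prove the required estimate in about a page, by counting the normals to a hypersurface through a generic point. The same count prevents limit sheets from crossing. This gives a short and complete proof of their theorem.

## 1. Introduction

Throughout, $n\ge2$. A *hypersurface in* an open set $U\subset\mathbb R^{n+1}$ is smooth, embedded, without boundary, and relatively closed in $U$. We write $|M|$ for area, $A$ for the second fundamental form, $\mathbf H$ for the mean curvature vector, and $\omega_n$ for the volume of the unit $n$-ball. A *shrinker* is a hypersurface satisfying $\mathbf H+\frac12x^\perp=0$.

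A *tangent flow* of a mean curvature flow $(M_t)_{0\le t<T}$ at $(x_0,T)$ is a family of measures $(\mu_\tau)_{\tau<0}$ obtained as weak limits of the area measures of $\lambda_j^{-1}(M_{T+\lambda_j^2\tau}-x_0)$, for some sequence $\lambda_j\downarrow0$.

**Theorem A** (Han–Wang [HW1, Theorems 1.1 and 5.1]). *Let $(M_t)_{0\le t<T}$, $T<\infty$, be a smooth mean curvature flow of hypersurfaces in $\mathbb R^{n+1}$. Suppose that for some $x_0\in\mathbb R^{n+1}$ and $R>0$,*
$$
\sup_{t,\ x,\ 0<\rho\le R}\rho^{-n}|M_t\cap B_\rho(x)|<\infty,
\qquad
\sup_t\int_{M_t\cap B_R(x_0)}|A|^n<\infty .
$$
*Then for every tangent flow at $(x_0,T)$ there is a smooth properly embedded shrinker $\Sigma$ (empty if the tangent flow is zero) with $\operatorname{spt}\mu_\tau=\sqrt{-\tau}\,\Sigma$ for all $\tau<0$.*

For closed hypersurfaces the first hypothesis is automatic, by Huisken's monotonicity formula [Hu]. So for a closed embedded flow with $\sup_t\int_{M_t}|A|^n<\infty$, every tangent flow at the first singular time has smooth support. This is the main theorem of [HW1].

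We deduce Theorem A from a statement involving no flow.

**Theorem B.** *Let $\Sigma_j$ be hypersurfaces in $\mathbb R^{n+1}$ whose area measures converge weakly to a Radon measure $\mu$. Suppose that for every ball $B$,*
$$
\limsup_{j\to\infty}\int_{\Sigma_j\cap B}|A|^n<\infty,
\qquad
\lim_{j\to\infty}\int_{\Sigma_j\cap B}\bigl|\mathbf H+\tfrac12x^\perp\bigr|=0 .
$$
*Then $\operatorname{spt}\mu$ is a smooth properly embedded shrinker.*

### Previous work

For closed embedded surfaces in $\mathbb R^3$, Ilmanen [I] proved smoothness of the support with no curvature hypothesis. His scheme has three steps.

1. Where curvature does not concentrate, each connected component in a small ball has at most about the area of a flat disc. Allard's theorem then applies to the limit of each component.
2. Limit sheets that meet must coincide.
3. The isolated concentration points are removable.

Ilmanen uses two results specific to surfaces: Simon's graphical decomposition [S2] in step 1, and Gulliver's removability theorem [G] in step 3.

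Han and Wang [HW1] carried out the scheme in all dimensions. Theirs is the only earlier proof I know for $n\ge3$. Their sequel [HW2] takes Theorem A as an input and proves multiplicity one for closed flows with $n\ge3$.

For step 1, they evolve each time slice by an auxiliary local mean curvature flow [HW1, §§2–4]. This requires a conformal completion, a noncompact short-time existence theorem, point-picking, two local monotonicity estimates for $\int|A|^n$, parabolic $\varepsilon$-regularity, and an iterated restart of the flow. For step 2, they prove a separate one-sidedness lemma for varifold limits of boundaries [HW1, Lemma 5.2].

### What is new

We keep Ilmanen's scheme, but replace the auxiliary flow, all its supporting estimates, and the one-sidedness lemma by one elementary statement, **Lemma 2**. Its proof uses only Sard's theorem, the area formula, and the Morse inequality
$$\#\{\text{minima}\}\le 1+\#\{\text{critical points of index }1\}.$$
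The lemma gives the area bound for step 1, with no assumption on area ratios. It also gives tangent balls on both sides of each component, which reduce step 2 to a parity argument.

Han and Wang's area estimate [HW1, Proposition 1.5] assumes an area ratio bound, but it is two-sided, has a better error term, and holds in any codimension. Theorem A does not need these refinements, and we do not reprove them.

Counting critical points by the area formula goes back to Chern and Lashof [CL]. Martino and Rivière [MR] use that method, with height functions, to control the topology of immersions with small critical curvature. Our use of touching balls is in the spirit of the Alexandrov–Bakelman–Pucci method; see for example [Sa]. Step 3 (§5) is a streamlined form of the argument in [HW1, §5 and Appendix A], with no tangent cones. The reduction in §6 is standard. No result of [HW1] or [HW2] is used.

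## 2. Classical tools

We identify an integral $n$-varifold with its weight measure. We call such a varifold $V$ a *weak shrinker* in $U$ if
$$\int\operatorname{div}_VX\,dV=\tfrac12\int X\cdot x^\perp\,dV\qquad\text{for all }X\in C^1_c(U;\mathbb R^{n+1}).$$
In particular its mean curvature is locally bounded. We use the following standard facts.

**(F1) Compactness** ([A], [S1, §42]). Suppose hypersurfaces $D_j$ in $U$ have locally bounded areas, and $\int_{D_j\cap K}|\mathbf H+\frac12x^\perp|\to0$ for each compact $K\subset U$. Then a subsequence converges as varifolds to a weak shrinker in $U$.

**(F2) Monotonicity** ([S1, §17]). If $V$ is a weak shrinker near $q$, then $V(B_t(q))=O(t^n)$ as $t\to0$, and $|(x-q)^\perp|^2|x-q|^{-n-2}$ is $V$-integrable near $q$.

**(F3) Regularity** ([A], [S1, §24], and Schauder theory [GT]). There are $\delta,\gamma\in(0,\frac14)$ and $C$, depending only on $n$, with the following property. Let $V$ be a weak shrinker in $B_\rho(p)$ with
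$$p\in\operatorname{spt}V,\qquad \rho(1+|p|)\le\delta,\qquad V(B_\rho(p))\le(1+\delta)\omega_n\rho^n .$$
Then there are orthonormal coordinates $(\xi,\zeta)\in\mathbb R^n\times\mathbb R$ centred at $p$ such that, in the cylinder $Q=\{|\xi|<\gamma\rho,\ |\zeta|<\gamma\rho\}$, $V$ is the area measure of a smooth shrinker $\Gamma=\{\zeta=u(\xi),\ |\xi|<\gamma\rho\}$. Moreover,
$$u(0)=0,\qquad|Du|\le\tfrac12,\qquad \rho|A|+\rho^2|\nabla A|\le C.$$
The multiplicity is one because it is an integer, and is less than $2$ in $Q$ by monotonicity.

**(F4) Strong maximum principle** ([GT]). If two smooth shrinkers pass through $p$, and near $p$ one lies weakly on one side of the other, then they coincide near $p$.

**(F5) Parity.** A hypersurface in a ball has a unit normal field $\nu$. Every loop in the ball that is transverse to the hypersurface meets it an even number of times.

## 3. Counting normals

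Let $M$ be a hypersurface in a ball, with principal curvatures $\kappa_i$, so that $|\kappa_i|\le|A|$. The normal map and its Jacobian are
$$
\Phi:M\times\mathbb R\to\mathbb R^{n+1},\qquad\Phi(x,t)=x+t\nu(x),\qquad J(x,t)=\prod_{i=1}^n|1-t\kappa_i(x)| .
$$
A point $x\in M$ is critical for $f_y=\frac12|\cdot-y|^2$ exactly when $y=\Phi(x,t)$ for some $t$. In that case $|t|=|x-y|$, and the Hessian of $f_y$ at $x$ has eigenvalues $1-t\kappa_i$ [M, §6]. Hence:

- $f_y$ is a Morse function whenever $y$ is a regular value of $\Phi$, and so for almost every $y$;
- a critical point with $|t|\,|A(x)|<1$ is a strict local minimum.

We first record a well-known lower area bound.

**Lemma 1.** *Let $\varepsilon_0=2^{-n-1}\omega_{n+1}$. If $M$ is a hypersurface in $B_{2t}(x)$ with $x\in M$ and $\int_M|A|^n\le\varepsilon_0$, then $|M|\ge\varepsilon_0t^n$.*

*Proof.* Every $y\in B_t(x)$ has a nearest point on $M$, at distance less than $t$. So $B_t(x)\subset\Phi(M\times(-t,t))$, and
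$$\omega_{n+1}t^{n+1}\le2t\int_M(1+t|A|)^n\le2^nt\,(|M|+\varepsilon_0t^n).\qquad\square$$

**Lemma 2 (main lemma).** *There is $C_0=C_0(n)$ with the following property. Let $0<r\le\frac14$, let $M$ be a hypersurface in $B_4$ with $\int_M|A|^n\le r^{n+2}$, and let $D$ be a connected component of $M\cap B_r$. Then:*

*(a) every $x\in D$ outside a set of area at most $C_0r^{n+2}$ satisfies*
$$|(z-x)\cdot\nu(x)|\le|z-x|^2\qquad\text{for all }z\in D;\tag{1}$$

*(b) $|D|\le(1+C_0\sqrt r)\,\omega_nr^n$.*

Condition (1) says that $D$ misses the two open balls of radius $\frac12$ tangent to it at $x$.

*Proof.* Put $\varepsilon=r^{n+2}$, $K=\{x\in M:|A(x)|\ge\frac12\}$ and $G=D\setminus K$. Count the normals through $y$ that start in $G$ and in $K$:
$$
g(y)=\#\bigl(\Phi^{-1}(y)\cap(G\times(-1,1))\bigr),\qquad
k(y)=\#\bigl(\Phi^{-1}(y)\cap(K\times(-2,2))\bigr).
$$
On $G\times(-1,1)$ we have $J\ge(1-|t|/2)^n$. On $K\times(-2,2)$ we have $J\le(1+2|A|)^n\le(4|A|)^n$. Chebyshev's inequality and the area formula give
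$$
|K|\le2^n\varepsilon,\qquad\int_{\mathbb R^{n+1}}k\le4^{n+1}\varepsilon.\tag{2}
$$

**Claim.** *Let $y$ be a regular value of $\Phi$. Then $g(y)\le1+k(y)$. If moreover $k(y)=0$ and $y=\Phi(x,t)$ with $(x,t)\in G\times(-1,1)$, then $x$ is a nearest point of $D$ to $y$.*

We may assume $g(y)\ge1$. Then $D\subset B_{3/2}(y)$ and $\overline B_2(y)\subset B_4$. Choose $b\in(\frac32,2)$ with $\partial B_b(y)$ transverse to $M$, and let $N$ be the component of $M\cap\overline B_b(y)$ containing $D$.

Thus $N$ is a compact connected component of a regular sublevel set of the Morse function $f_y$. Let $c_i$ be the number of critical points of index $i$ in $N$. Then $N$ is homotopy equivalent to a connected cell complex with $c_0$ vertices and $c_1$ edges [M, §3], so $c_0\le1+c_1$.

Every critical point in $N\setminus K$ has $|t|\,|A|<1$, and hence has index $0$. Therefore
$$g(y)\le c_0\le1+c_1\le1+k(y).$$
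If $k(y)=0$, then $c_0=1$. So $x$ is the only local minimum of $f_y$ on $N$, and is therefore the global minimum. This proves the claim.

*Proof of (a).* Let $F$ be the set of $x\in G$ at which (1) fails. If $x\in F$, then $\pm(z-x)\cdot\nu(x)>|z-x|^2$ for some $z\in D$ and some choice of sign. With this sign, for every $t\in(\frac12,1)$ the point $y=x\pm t\nu(x)$ is strictly closer to $z$ than to $x$. By the claim, each such $y$ either is a critical value of $\Phi$ or has $k(y)\ge1$.

Critical values form a null set, and $g\le2k$ almost everywhere on $\{k\ge1\}$. So the area formula gives
$$
2^{-n}\cdot\tfrac12|F|\le\int_{\{k\ge1\}}g\le2\int k .
$$
By (2), $|F|+|K|\le C(n)\varepsilon$. This proves (a).

*Proof of (b).* If no point of $D$ satisfies (1), then (b) follows from (a) after enlarging $C_0$. Otherwise, fix a point $x$ that does. Then $D$ lies in the slab $\{z:|(z-x)\cdot\nu(x)|\le4r^2\}$. With $h=r^{3/2}$, the set $\Phi(G\times(-h,h))$ therefore lies in
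$$Z=\{y\in B_{r+h}:|(y-x)\cdot\nu(x)|\le h+4r^2\}.$$
By the area formula, the claim and (2),
$$
2h(1-h)^n|G|\le\int_Zg\le\int_Z(1+k)\le2(h+4r^2)\,\omega_n(r+h)^n+4^{n+1}\varepsilon .
$$
Dividing by $2h$ gives
$$(1-r^{3/2})^n|G|\le(1+4\sqrt r)(1+\sqrt r)^n\omega_nr^n+2\cdot4^n\,r^{n+1/2}.$$
Since $|D|\le|G|+2^nr^{n+2}$, part (b) follows. $\square$

## 4. Regularity where curvature does not concentrate

We begin the proof of Theorem B. Write $\Sigma=\operatorname{spt}\mu$. By (F1), after passing to a subsequence, $\Sigma_j\to\mu$ as varifolds and $\mu$ is a weak shrinker. We may also assume that the measures $|A|^n\,d\mathcal H^n|_{\Sigma_j}$ converge weakly to a Radon measure $\sigma$.

Fix $r=r(n)\in(0,\frac14]$ so small that
$$
\varepsilon:=r^{n+2}\le\varepsilon_0,\qquad C_0\sqrt r\le\delta,\qquad C_0r^2<\omega_n(\gamma/2)^n.\tag{3}
$$

**Proposition 3.** *Suppose $p\in\Sigma$ and $s>0$ satisfy $s(1+|p|)\le\delta$ and $\sigma(\overline B_{4s}(p))<\varepsilon$. Then $\Sigma$ contains a graph $\Gamma$ through $p$ as in (F3), with $\rho=rs$. Near $p$, the measure $\mu$ is a positive integer multiple of the area measure of $\Gamma$.*

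*Proof.* Let $B=B_\rho(p)$. For large $j$ we have $\int_{\Sigma_j\cap B_{4s}(p)}|A|^n<\varepsilon$. So Lemma 1 applies to the components of $\Sigma_j\cap B$, and so does Lemma 2 after translating and scaling by $s^{-1}$.

*Step 1: the sheets.* By Lemma 1, each component that meets $B_{\rho/2}(p)$ has area at least $\varepsilon_0(\rho/4)^n$. The number of such components is therefore bounded. Along a subsequence they are $D_j^1,\dots,D_j^m$ with $m$ fixed, and each $D_j^i$ converges to a weak shrinker $V^i$ in $B$. We have $\mu=\sum_iV^i$ on $B_{\rho/2}(p)$. Lemma 1 also shows that
$$
\text{each compact subset of }B\setminus\operatorname{spt}V^i\text{ misses }D^i_j\text{ for large }j.\tag{4}
$$

By Lemma 2(b) and (3), $V^i(B)\le(1+\delta)\omega_n\rho^n$. So (F3) applies to each $V^i$ whose support contains $p$, and there is at least one such $V^i$. It remains to show that any two of them coincide near $p$.

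Call them $V=\lim D_j$ and $V'=\lim D_j'$. Let $Q$ and $\Gamma$ be the cylinder and graph given by (F3) for $V$, and let $Q^\pm$ be the two components of $Q\setminus\Gamma$. By (F4), it suffices to show that $\operatorname{spt}V'$ does not meet both $Q^+$ and $Q^-$.

*Step 2: a segment that crosses $D_j$ once.* Let $Q_{1/2}$ be the concentric cylinder of half the size. By (3),
$$\liminf_j|D_j\cap Q_{1/2}|\ge V(Q_{1/2})\ge\omega_n(\gamma\rho/2)^n>C_0r^2\rho^n.$$
So for large $j$, Lemma 2(a) gives a point $x_j\in D_j\cap Q_{1/2}$, with unit normal $\nu_j$, such that
$$|(z-x_j)\cdot\nu_j|\le|z-x_j|^2/s\qquad\text{for all }z\in D_j.\tag{5}$$

Pass to a subsequence with $x_j\to x_\infty$ and $\nu_j\to\nu_\infty$. By (4), $x_\infty\in\Gamma$. Every point of $\Gamma$ is a limit of points of $D_j$, so (5) passes to the limit and shows that $\nu_\infty$ is normal to $\Gamma$ at $x_\infty$. After reversing the normals if necessary, we can fix $\ell\in(0,s)$ with $x_\infty\pm\ell\nu_\infty\in Q^\pm$.

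By (5), the segment $I_j=[x_j-\ell\nu_j,\ x_j+\ell\nu_j]$ meets $D_j$ only at $x_j$, where it is transverse.

*Step 3: no crossing.* Suppose there are points $z^\pm\in\operatorname{spt}V'\cap Q^\pm$. Choose connected open sets $U^\pm\Subset Q^\pm$ containing $z^\pm$ and $x_\infty\pm\ell\nu_\infty$. For large $j$, the set $U^\pm$ contains the endpoint $x_j\pm\ell\nu_j$, meets $D_j'$, and misses $D_j$ by (4).

Now $D_j'$ is connected and disjoint from $D_j$. So the endpoints of $I_j$ are joined by a path in $U^+\cup D_j'\cup U^-\subset B\setminus D_j$. Together with $I_j$, this path forms a loop in $B$ that crosses $D_j$ exactly once. This contradicts (F5). $\square$

The set $S=\{q:\sigma(\{q\})\ge\varepsilon\}$ is locally finite. Proposition 3 applies, with small $s$, at each point of $\Sigma\setminus S$. So $\Sigma\setminus S$ is a smooth embedded shrinker, on which $\mu$ has locally constant positive integer multiplicity.

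## 5. Removing the concentration points

We first pass the curvature bound to the limit, using Hutchinson's identity [Ht].

**Lemma 4.** *For every ball $B$, we have $\int_{(\Sigma\cap B)\setminus S}|A|^n<\infty$.*

*Proof.* On a hypersurface, let $P$ be the matrix of the tangential projection, and put $\nabla_i=\sum_aP_{ia}\partial_a$. Then $|\nabla P|=\sqrt2\,|A|$. For $\varphi=(\varphi_{ikl})\in C_c^1(B\setminus S)$, the first variation formula for the field $\sum\varphi_{ikl}P_{kl}e_i$ reads
$$
\int\sum\varphi_{ikl}\nabla_iP_{kl}=-\int\sum P_{kl}\,(\nabla_i\varphi_{ikl}+\mathbf H_i\varphi_{ikl}).
$$
This holds on each $\Sigma_j$, and by §4 it holds for $\mu$.

On $\Sigma_j$ we may replace $\mathbf H$ by $-\frac12x^\perp$, with an error tending to zero. The right-hand integrand is then a continuous function of $(x,P)$, so the right-hand sides converge to the right-hand side for $\mu$. Hölder's inequality on $\Sigma_j$ now gives
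$$
\Bigl|\int\varphi\cdot\nabla P\,d\mu\Bigr|\le\sqrt2\,\sigma(\overline B)^{1/n}\,\|\varphi\|_{L^{n/(n-1)}(\mu)} .
$$
The lemma follows by duality. $\square$

Fix $q\in S\cap\Sigma$ and put $d(x)=|x-q|$. We show that $\Sigma$ is smooth at $q$. Write $\mathcal B(x,t)$ for intrinsic balls in $\Sigma\setminus S$.

**Step 1: decay.** We claim that
$$
d\,|A|\to0\quad\text{and}\quad|(x-q)^\perp|/d\to0\qquad\text{as }x\to q\text{ in }\Sigma\setminus\{q\}.\tag{6}
$$

We have $\sigma(B_t(q)\setminus\{q\})\to0$ as $t\to0$. So Proposition 3 applies with $s=d(x)/8$ at every $x\in\Sigma\setminus\{q\}$ close to $q$. With $c=\gamma r/8$, the resulting graphs give
$$
d|A|+d^2|\nabla A|\le C(n),\qquad|\mathcal B(x,\theta d(x))|\ge\omega_n\bigl(\tfrac12\theta d(x)\bigr)^n\quad\text{for }0<\theta\le c.\tag{7}
$$

Let $f=d^n|A|^n+|(x-q)^\perp|^2/d^2$. By (7), $|\nabla f|\le C(n)/d$. By Lemma 4 and (F2), $fd^{-n}$ is integrable on $\Sigma$ near $q$.

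Suppose $f(x)\ge a>0$. Then $f\ge a/2$ on $\mathcal B(x,\theta d(x))$ for some $\theta=\theta(a,n)\in(0,c]$. By (7), the integral of $fd^{-n}$ over $\Sigma\cap B_{2d(x)}(q)$ is then at least a positive constant depending only on $a$ and $n$. This is impossible when $d(x)$ is small, which proves (6).

**Step 2: small spherical sections.** By (6), the tangential gradient satisfies $|\nabla d|\to1$. So for small $t$, the section $\Sigma\cap\partial B_t(q)$ is a compact $(n-1)$-manifold. We claim that each of its components $L$ satisfies
$$
\mathcal H^{n-1}(L)=(1+o(1))\,n\omega_nt^{n-1}.\tag{8}
$$
Here and below, $o(1)$ is as $t\to0$ and is uniform in $L$.

Take a maximal disjoint family of balls $\mathcal B(x_\alpha,ct)$ with $x_\alpha\in L$. By (7) and (F2), their number is bounded independently of $t$ and $L$. The balls $\mathcal B(x_\alpha,2ct)$ cover $L$, and by (6) the tangent plane of $\Sigma$ oscillates by $o(1)$ on each of them. Since $L$ is connected, there is a linear hyperplane $\Pi$, depending on $L$, such that $T_x\Sigma$ is $o(1)$-close to $\Pi$ for all $x\in L$. By (6), the vector $(x-q)/t$ is also $o(1)$-close to $\Pi$.

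Consider the equator $E=\partial B_t(q)\cap(q+\Pi)$, and let $\pi:L\to E$ be the projection along meridians. Since $T_xL=T_x\Sigma\cap\{v:v\cdot(x-q)=0\}$, the map $\pi$ is a local diffeomorphism with Jacobian $1+o(1)$. As $L$ is compact and $E$ is connected, $\pi$ is a finite covering.

Since $L$ is embedded, distinct points of a fibre have distinct signed heights over $q+\Pi$. So the points that are highest in their fibres form a nonempty open and closed subset of $L$, which must be all of $L$. Thus $\pi$ is a diffeomorphism, and (8) follows.

**Step 3: conclusion.** Take $t_0$ small and put $\Sigma^*=\Sigma\cap B_{t_0}(q)\setminus\{q\}$. This set is nonempty, since $q\in\operatorname{spt}\mu$ and $\mu(\{q\})=0$. The map $d:\Sigma^*\to(0,t_0)$ is a proper submersion, so the flow of $\nabla d/|\nabla d|^2$ identifies $\Sigma^*$ with the product of a level set and $(0,t_0)$.

Hence $\Sigma^*$ has finitely many components $\Sigma^1,\dots,\Sigma^m$. For $0<t<t_0$, each of them meets both $\partial B_t(q)$ and $B_t(q)$ in a nonempty connected set. By (8) and the coarea formula,
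$$|\Sigma^i\cap B_t(q)|=(1+o(1))\,\omega_nt^n .$$

Cutting off a test field in $B_t(q)$ therefore changes the weak shrinker identity for $\Sigma^i$ by $O(t^{n-1})$, which tends to zero. So $\Sigma^i$, taken with multiplicity one, is a weak shrinker in all of $B_{t_0}(q)$. By (F3), each $\Sigma^i\cup\{q\}$ is a smooth graphical shrinker near $q$.

Suppose $m\ge2$. For small $t$, the connected set $\Sigma^2\cap B_t(q)$ misses the graph $\Sigma^1\cup\{q\}$, and so lies on one side of it. By (F4), $\Sigma^1\cup\{q\}$ and $\Sigma^2\cup\{q\}$ coincide near $q$. This is impossible, since $\Sigma^1$ and $\Sigma^2$ are disjoint.

Hence $m=1$, and $\Sigma$ is a smooth embedded shrinker near $q$. Since $\Sigma$ is closed, it is properly embedded. This proves Theorem B. $\square$

## 6. Proof of Theorem A

Consider the normalized flow $N_s=e^{s/2}(M_{T-e^{-s}}-x_0)$, and put
$$v=\mathbf H+\tfrac12x^\perp,\qquad w=e^{-|x|^2/4}.$$
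For large $s$, the areas of $N_s$ in unit balls are uniformly bounded. Hence $\int_{N_s}w$ is bounded and Huisken's monotonicity formula [Hu] applies:
$$
\frac d{ds}\int_{N_s}\varphi\,w=\int_{N_s}\bigl(D\varphi\cdot v-\varphi|v|^2\bigr)\,w
\qquad\text{for }\varphi\in C_c^1(\mathbb R^{n+1})\text{ and for }\varphi\equiv1.\tag{9}
$$
Taking $\varphi\equiv1$ gives
$$\int^\infty\!\!\int_{N_s}|v|^2w\,ds<\infty.\tag{10}$$
By (9), (10) and the Cauchy–Schwarz inequality, for each $\varphi\in C_c^1$ the oscillation of $\int_{N_s}\varphi w$ over an interval of fixed length tends to zero as the interval moves to infinity.

Let $\lambda_j\downarrow0$ define the tangent flow, and put $s_j=-2\log\lambda_j$. Then
$$\lambda_j^{-1}(M_{T+\lambda_j^2\tau}-x_0)=\sqrt{-\tau}\;N_{s_j-\log(-\tau)}.$$
By the oscillation estimate, the area measures of $N_{s_j'}$ converge to $\mu_{-1}$ whenever $s_j'-s_j$ is bounded. In particular, $\operatorname{spt}\mu_\tau=\sqrt{-\tau}\,\operatorname{spt}\mu_{-1}$ for all $\tau<0$.

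By (10), we can choose $s_j'\in[s_j,s_j+1]$ so that $\Sigma_j=N_{s_j'}$ satisfies $\int_{\Sigma_j}|v|^2w\to0$. Then $\int_{\Sigma_j\cap B}|v|\to0$ for every ball $B$. By scale invariance,
$$\limsup_j\int_{\Sigma_j\cap B}|A|^n\le\sup_t\int_{M_t\cap B_R(x_0)}|A|^n<\infty .$$
Theorem B now shows that $\operatorname{spt}\mu_{-1}$ is a smooth properly embedded shrinker. $\square$

## References

[A] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.

[CL] S.-S. Chern and R. K. Lashof, *On the total curvature of immersed manifolds*, I, Amer. J. Math. 79 (1957), 306–318; II, Michigan Math. J. 5 (1958), 5–12.

[G] R. Gulliver, *Removability of singular points on surfaces of bounded mean curvature*, J. Differential Geom. 11 (1976), 345–350.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

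[HW1] Y. Han and Z. Wang, *Singularities of mean curvature flow with bounded total curvature I: Tangent flow*, arXiv:2610.18197.

[HW2] Y. Han and Z. Wang, *Singularities of mean curvature flow with bounded total curvature II: Multiplicity one*, arXiv:2611.29956.

[Ht] J. E. Hutchinson, *Second fundamental form for varifolds and the existence of surfaces minimising curvature*, Indiana Univ. Math. J. 35 (1986), 45–71.

[Hu] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[I] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint, 1995; arXiv:2601.21133.

[M] J. Milnor, *Morse Theory*, Ann. of Math. Studies 51, Princeton University Press, 1963.

[MR] D. Martino and T. Rivière, *Weak immersions with second fundamental form in a critical Sobolev space*, arXiv:2510.10594.

[Sa] M. Santilli, *ABP inequalities for singular submanifolds of bounded mean curvature*, arXiv:1809.02198.

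[S1] L. Simon, *Lectures on Geometric Measure Theory*, Proc. Centre Math. Anal. 3, Australian National University, 1983.

[S2] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993), 281–326.
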